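\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\pt}{\partial}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[A short proof of soliton instability for gKdV]{A short proof of $L^2$ instability of the soliton for the mass-critical gKdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dodson and Gavrus that a solution of the focusing, mass-critical generalized KdV equation with less mass than the soliton cannot remain $L^2$-close to the family of solitons. The proof rests on one monotone quantity, quotes nothing beyond the local Cauchy theory, and shows that the solution leaves in each time direction.
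\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a direct proof that, below the ground state mass, the soliton is unstable in $L^2$ for the focusing generalized KdV equation
\begin{equation}\label{gkdv}
u_t+(u_{xx}+u^5)_x=0,\qquad u(0)=u_0\in L^2(\R),
\end{equation}
where $u$ is real valued. The flow preserves the mass $M(u)=\int u^2\,dx$. So does the symmetry $u\mapsto\lambda^{1/2}u(\lambda^3t,\lambda x)$, which makes the problem mass-critical. The soliton is the solution $Q(x-t)$, with
\[
Q(x)=3^{1/4}\cosh^{-1/2}(2x),\qquad Q''+Q^5=Q.
\]

In the energy space, the dynamics near $Q$ were analyzed by Martel and Merle \cite{MM00,MM01,MM02}, Merle \cite{Merle}, and Martel, Merle and Rapha\"el \cite{MMR}. For $L^2$ data the energy is not available, and Dodson and Gavrus \cite{DG} proved instability by the concentration compactness method of \cite{KKSV,Dodson}. They use the Airy profile decomposition and the approximation of gKdV by NLS to produce an almost periodic solution. They then go through the possible behaviors of its scale, prove that it decays exponentially, and exclude it by two virial identities, the energy, and a spectral property from \cite{MM00}.

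More recently, Zhang, Liu and Li \cite{ZLL} proved that all solutions with $M(u)<M(Q)$ scatter. The preprint \cite{SR} obtains this as well, and also treats masses slightly above $M(Q)$. Scattering implies instability, but it is a much harder theorem: the proof in \cite{ZLL} again goes through almost periodic solutions, and adds a regularity theory for them and a new nonlinear virial inequality. None of these results is used below.

\begin{definition}\label{def:close}
For $\lambda>0$, $z\in\R$ and $f\in L^2(\R)$ put
\[
Q_{\lambda,z}(x)=\lambda^{-1/2}Q\Big(\frac{x-z}{\lambda}\Big),\qquad d(f)=\inf_{\lambda>0,\ z\in\R}\|f-Q_{\lambda,z}\|_{L^2}.
\]
A solution $u$ is $\delta$-close to $Q$ on an interval $J$ if $d(u(t))\le\delta$ for every $t\in J$.
\end{definition}

We prove the main theorem of \cite{DG} in the following one-sided form.

\begin{theorem}\label{main}
There is $\delta>0$ with the following property. Let $u$ be a solution of \eqref{gkdv} with maximal lifespan $I$ and $\|u_0\|_{L^2}<\|Q\|_{L^2}$, and let $t_0\in I$. Then $u$ is $\delta$-close to $Q$ neither on $[t_0,\sup I)$ nor on $(\inf I,t_0]$. In particular, $\sup_{t\in I}d(u(t))>\delta$.
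\end{theorem}

When $d(u(t))$ is small there is a unique soliton $Q_{\lambda(t),z(t)}$ nearest to $u(t)$ (Lemma \ref{nearest}), and we write
\begin{equation}\label{eps}
\ep(t,y)=\lambda(t)^{1/2}u\big(t,\lambda(t)y+z(t)\big)-Q(y).
\end{equation}
Theorem \ref{main} follows from two statements about the same integral. The first says that a deficit of mass makes it diverge.

\begin{theorem}\label{diverge}
Let $\delta>0$ be small enough. If $u$ has maximal lifespan $I$, satisfies $M(u)<M(Q)$, and is $\delta$-close to $Q$ on $[t_0,\sup I)$, then
\[
\int_{t_0}^{\sup I}\int Q(y)\ep(t,y)^2\,dy\,\frac{dt}{\lambda(t)^3}=\infty.
\]
\end{theorem}

This is elementary, and is proved in Section \ref{sec:red}. The second statement is a local decay estimate, in which the mass plays no role.

\begin{theorem}\label{decay}
There are $\delta_0,C>0$ such that, if $0<\delta\le\delta_0$ and $u$ is a solution of \eqref{gkdv} which is $\delta$-close to $Q$ on an interval $J$, then
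\begin{equation}\label{decayest}
\int_J\int Q(y)\ep(t,y)^2\,dy\,\frac{dt}{\lambda(t)^3}\le C\delta^2.
\end{equation}
\end{theorem}

Together they give the forward half of Theorem \ref{main}. The backward half follows on replacing $u$ by the solution $u(-t,-x)$, since $Q$ is even.

Theorem \ref{decay} is proved in Sections \ref{sec:dec}--\ref{sec:vir} by adding two virial functionals. The first is Kato's local smoothing functional \cite{Kato}, which controls $\ep$ up to an error located near the soliton. The second absorbs this error. It comes from the dual problem of Martel \cite{Martel} and Martel and Merle \cite{MM08}: if $w_s=(Lw)_y$, where $L$ is the linearized operator, then $v=Lw$ solves $v_s=Lv_y$, and the derivative of $\int(-Q'/Q)v^2$ is minus the integral of a square. Pairing a virial estimate at a large scale with one for a transformed and regularized unknown is the method of Kowalczyk, Martel and Mu\~noz \cite{KMM}. For the Zakharov--Kuznetsov equation, the regularized dual variable $(1-\gamma\Delta)^{-1}L\ep$, with $\gamma$ small, is used in \cite{FHRY,CLY}. Estimates like \eqref{decayest} for subcritical powers in $H^1$ are due to Martel and Merle \cite{MM05} and to Cuccagna and Maeda \cite{CM}, who also cut off the remainder before the second step. For the KdV equation in $L^2$, see \cite{MT}.

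Two observations make this method short here. First, we regularize with the resolvent of the dual flow itself, taking $v=(\mu-L\pt_y)^{-1}Lw$ for one fixed $\mu$. This $v$ solves the dual equation exactly, so the regularization creates no commutator and needs no small parameter. Second, with a weight that decays like $y^{-2}$, the terms produced by the change of scale are absorbed using only the smallness of $\|\ep\|_{L^2}$. Thus we need no decay of the solution and no bound on $\lambda(t)$. Our aim is the simplicity of the proof. We have not compared Theorem \ref{decay} with the analysis near the soliton in \cite{SR}, and claim no priority for it as a statement.

\section{Preliminaries}

\subsection{Notation and the linearized operator}
We write $(\cdot,\cdot)$ for the $L^2$ pairing, $\|\cdot\|_p$ for the $L^p$ norm, and $\jb y=(1+y^2)^{1/2}$. The constants implied by $\ls$ are absolute. In particular, they do not depend on $\delta$ or on the parameter $A$ of Section \ref{sec:dec}. Let
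\[
\Lambda=\tfrac12+y\pt_y,\qquad V=5Q^4,\qquad L=-\pt_y^2+1-V.
\]
The operator $\Lambda$ is skew-symmetric, and $(\Lambda Q,Q')=0$ by parity. The function $Q$ is comparable to $e^{-|y|}$, and each of its derivatives is $O(Q)$. Differentiating the equation of $Q$ along translations and dilations gives
\begin{equation}\label{kernel}
LQ'=0,\qquad L\Lambda Q=-2Q.
\end{equation}
The kernel of $L$ in $H^1$ is $\R Q'$, because the Wronskian of $Q'$ with any element of the kernel is constant and integrable, hence zero.

\subsection{Solutions to gKdV}
As in \cite{DG}, a solution is a function that belongs to $C_tL^2_x\cap L^5_xL^{10}_t$ on compact time intervals and satisfies the Duhamel formula for \eqref{gkdv}. The following standard facts are the only results on \eqref{gkdv} that we quote.

\begin{theorem}[Local theory \cite{KPV,KKSV,Kato}]\label{lwp}
For each $t_0\in\R$ and $f\in L^2(\R)$ there is a unique maximal-lifespan solution $u$ with $u(t_0)=f$. Its lifespan $I$ is an open interval, and its mass is constant. Moreover:
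\begin{enumerate}
\item If $J\subset I$ is a compact interval containing $t_0$ and $f_j\to f$ in $L^2$, then for large $j$ the solution $u_j$ with $u_j(t_0)=f_j$ exists on $J$, and $u_j\to u$ in $C(J;L^2)$.
\item If $f$ is a Schwartz function, then $u\in C^1(I;\mathcal S(\R))$.
\end{enumerate}
\end{theorem}

For (1) see also \cite[Theorem 3.1]{KKSV}. Part (2) combines the persistence of Sobolev regularity \cite{KPV} with the persistence of polynomial decay \cite{Kato}.

\subsection{The nearest soliton}

\begin{lemma}\label{nearest}
There is $\delta_1>0$ such that, when $d(f)<\delta_1$, the infimum defining $d(f)$ is attained at exactly one point $(\lambda,z)$, and this point is a $C^1$ function of $f\in L^2$. The remainder $\ep(y)=\lambda^{1/2}f(\lambda y+z)-Q(y)$ satisfies
\begin{equation}\label{orth}
\|\ep\|_2=d(f),\qquad(\ep,\Lambda Q)=(\ep,Q')=0.
\end{equation}
\end{lemma}

\begin{proof}
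By symmetry it suffices to consider $f$ in a small ball about $Q$. The map $(\lambda,z)\mapsto Q_{\lambda,z}$ is smooth and injective, and $Q_{\lambda,z}\rightharpoonup0$ as $|\log\lambda|+|z|\to\infty$. Hence $\|Q_{\lambda,z}-Q\|_2$ has a positive lower bound outside any neighborhood of $(1,0)$. So for $f$ near $Q$ minimizers exist, and all of them lie near $(1,0)$. They solve
\[
(f-Q_{\lambda,z},\pt_\lambda Q_{\lambda,z})=(f-Q_{\lambda,z},\pt_zQ_{\lambda,z})=0,
\]
and a change of variables turns these equations into the orthogonality conditions \eqref{orth}. At $(f,\lambda,z)=(Q,1,0)$ the Jacobian of the system in $(\lambda,z)$ is $-\operatorname{diag}(\|\Lambda Q\|_2^2,\|Q'\|_2^2)$. The implicit function theorem gives uniqueness and $C^1$ dependence.
\end{proof}

\section{Divergence below the soliton mass - Proof of Theorem \ref{diverge}}\label{sec:red}

\begin{proof}[{\bf Proof of Theorem \ref{diverge}}]
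{\bf Step 1.} (The integrand is bounded below) Let $m=M(Q)-M(u)>0$. As in \cite{DG}, we expand the conserved mass $M(u)=M(Q+\ep)$ and find
\begin{equation}\label{deficit}
m=-2(\ep,Q)-\|\ep\|_2^2\le2|(\ep,Q)|\le2\Big(\int Q\Big)^{1/2}\Big(\int Q\ep^2\Big)^{1/2}.
\end{equation}
Thus $\int Q\ep^2\gtrsim m^2$ at every time in $[t_0,\sup I)$.

{\bf Step 2.} (The rescaled time is infinite) Let $t_*\in[t_0,\sup I)$ and $\lambda_*=\lambda(t_*)$. The solution
\[
\tilde u(t,x)=\lambda_*^{1/2}u\big(t_*+\lambda_*^3t,\lambda_*x+z(t_*)\big)
\]
has $\|\tilde u(0)-Q\|_2\le\delta$. Apply Theorem \ref{lwp}(1) to the solution $Q(x-t)$. If $\delta$ is small, then $\tilde u$ exists on $[0,1]$, and $\tilde u(t,\cdot+t)$ stays so near $Q$ that, by Lemma \ref{nearest}, its scale parameter is at most $2$. This means that $[t_*,t_*+\lambda_*^3]\subset I$ and that $\lambda(t)\le2\lambda_*$ on this interval.

Consequently the times $t_{k+1}=t_k+\lambda(t_k)^3$, $k\ge0$, all belong to $I$, and $\int_{t_k}^{t_{k+1}}\lambda^{-3}dt\ge\frac18$. So $\int_{t_0}^{\sup I}\lambda^{-3}dt=\infty$, and Step 1 finishes the proof.
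\end{proof}

\section{Decomposition of a solution close to the soliton}\label{sec:dec}

From here until the last step of the proof of Theorem \ref{decay}, $u$ is a Schwartz solution which is $\delta$-close to $Q$ on a compact interval, with $\delta$ small. Then $\lambda$ and $z$ are $C^1$, the function $\ep$ is $C^1$ in time with values in $\mathcal S(\R)$, and all the integrations by parts below are justified. Define the time $s$ by $ds=\lambda^{-3}dt$, and set
\[
a=\frac{\lambda_s}{\lambda},\qquad b=\frac{z_s}{\lambda}-1,\qquad R=(Q+\ep)^5-Q^5-V\ep.
\]
Substituting \eqref{eps} into \eqref{gkdv} gives
\begin{equation}\label{epseq}
\ep_s=(L\ep-R)_y+a\Lambda(Q+\ep)+b(Q+\ep)_y.
\end{equation}

Let $A\ge1$ be a large constant, to be fixed at the end, and let
\[
\psi(y)=A\arctan\frac yA,\qquad\zeta(y)=\psi'(y)=\frac1{1+y^2/A^2}.
\]
These weights satisfy $|\psi|\le\min(|y|,2A)$ and
\begin{equation}\label{weights}
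1\le\jb y^2\zeta\le A^2,\qquad0\le1-\zeta\le\frac{y^2}{A^2},\qquad|\zeta^{(k)}|\ls A^{-k}\zeta\quad(k=1,2,3).
\end{equation}
We measure $\ep$ by the two quantities
\[
n=\Big(\int Q\ep^2\Big)^{1/2},\qquad N=\Big(\int\zeta(\ep_y^2+\ep^2)\Big)^{1/2}.
\]
Since $Q\ls\jb y^{-2}\le\zeta$ and $\|\ep\|_2\le\delta$, we have $n\ls\min(\delta,N)$.

\begin{lemma}[Nonlinear terms and modulation parameters]\label{basic}
For $\delta$ small, independently of $A$,
\begin{align}
\|\zeta\ep^4\|_\infty&\ls\delta^2N^2,\label{sup}\\
\int\zeta|R||h|&\ls(n^2+\delta N^2)\|h\|_{H^1}\qquad(h\in H^1),\label{Rest}\\
|a|+|b|&\ls n+\delta N^2,\label{ab}\\
(|a|+|b|)\,\|\jb y\zeta\ep\|_2&\ls AN^2.\label{scal}
\end{align}
\end{lemma}

\begin{proof}
The first bound is a weighted Sobolev inequality of the kind used in \cite{Merle}:
\[
\|\zeta^{1/2}\ep^2\|_\infty\le\int|(\zeta^{1/2}\ep^2)_y|\ls\int|\ep|\,\zeta^{1/2}(|\ep_y|+|\ep|)\ls\delta N.
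\]
Next, $|R|\ls Q\ep^2+|\ep|^5$. So the integral in \eqref{Rest} is $\ls n^2\|h\|_\infty+\|\zeta\ep^4\|_\infty\|\ep\|_2\|h\|_2$, and \eqref{Rest} follows from \eqref{sup}.

For \eqref{ab}, pair \eqref{epseq} with $f\in\{\Lambda Q,Q'\}$. Since $(\ep_s,f)=0$ by \eqref{orth},
\[
a\big[(\Lambda Q,f)-(\ep,\Lambda f)\big]+b\big[(Q',f)-(\ep,f')\big]=(\ep,Lf')-(R,f').
\]
The matrix of this system for $(a,b)$ is $\operatorname{diag}(\|\Lambda Q\|_2^2,\|Q'\|_2^2)+O(\delta)$. On the right, $|(\ep,Lf')|\ls n$ by Cauchy--Schwarz, and $|(R,f')|\ls n^2+\delta N^2$ by \eqref{Rest} with $h=f'/\zeta$. This proves \eqref{ab}.

Finally, \eqref{weights} gives $\|\jb y\zeta\ep\|_2\le A\|\zeta^{1/2}\ep\|_2\le A\min(N,\delta)$. Multiplying by \eqref{ab}, we bound the left side of \eqref{scal} by a multiple of $A(nN+\delta^2N^2)\ls AN^2$.
\end{proof}

\section{Local smoothing estimate for $\ep$}

The first functional is $F=\int\psi\ep^2$. It satisfies $|F|\le2A\delta^2$.

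\begin{proposition}\label{kato}
There is an absolute constant $C_0$ such that, for $A$ large,
\begin{equation}\label{Fest}
F_s\le-\tfrac12N^2+C_0n^2+C_0A\delta N^2.
\end{equation}
\end{proposition}

\begin{proof}
We have $L\ep-R=-\ep_{yy}+\ep-\sum_{k=1}^5\binom5kQ^{5-k}\ep^k$ and $2\ep\Lambda\ep=(y\ep^2)_y$. Multiplying \eqref{epseq} by $2\psi\ep$ and integrating by parts,
\begin{align*}
F_s={}&-\int\big(3\zeta\ep_y^2+(\zeta-\zeta'')\ep^2\big)\\
&+\sum_{k=1}^5\binom5k\frac2{k+1}\int\big(k\zeta Q^{5-k}-\psi(Q^{5-k})'\big)\ep^{k+1}\\
&+2\int\psi\ep\,(a\Lambda Q+bQ')-\int(ay+b)\zeta\ep^2.
\end{align*}
By \eqref{weights}, the first line is at most $-\frac12N^2$ when $A$ is large.

In the second line, the term $k=5$ equals $\frac53\int\zeta\ep^6$. For $1\le k\le4$ put $p=(k-1)/4\le3/4$. Using $|\psi|\le|y|$, $\zeta\ge\jb y^{-2}$ and the exponential decay of $Q$, we bound the integrand by a multiple of
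\[
\jb yQ^{4(1-p)}|\ep|^{2+4p}\ls(Q\ep^2)^{1-p}(\zeta\ep^6)^p\le Q\ep^2+\zeta\ep^6.
\]
By \eqref{sup}, the second line is therefore $O(n^2+\delta^4N^2)$.

In the third line, the first term is $\ls(|a|+|b|)n\ls n^2+\delta^2N^2$, by $|\psi|\le|y|$ and \eqref{ab}. The last term is at most $(|a|+|b|)\|\jb y\zeta\ep\|_2\|\ep\|_2\ls A\delta N^2$, by \eqref{scal}.
\end{proof}

\section{Virial identity for the dual problem}\label{sec:vir}

It remains to absorb the term $C_0n^2$ in \eqref{Fest}. We begin with two linear lemmas, in which $A$ and $\delta$ do not appear.

The operator $P=\mu+\pt_y^3-\pt_y$, with $\mu\geq 1$, has symbol $\mu-i(\xi^3+\xi)$. It is an isomorphism from $H^{k+3}$ to $H^k$, and $\pt_yP^{-1}$ has norm at most $\mu^{-2/3}$ on $H^k$. Since
\[
\mu-L\pt_y=(1+V\pt_yP^{-1})P,
\]
a Neumann series lets us fix an absolute constant $\mu$ for which $\mu-L\pt_y:H^{k+3}\to H^k$ is an isomorphism for the integers $-4\le k\le0$. Define
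\begin{equation}\label{T}
T=(\mu-L\pt_y)^{-1}L,\qquad\text{so that}\qquad\|Tw\|_{H^{k+1}}\ls\|w\|_{H^k}\quad(-2\le k\le2).
\end{equation}
Following \cite{Martel} and \cite[Section 3.1]{MM08}, let
\[
\phi=-\frac{Q'}Q=\tanh(2y),\qquad D(v)=3\int\phi'\,(v_y+\phi v)^2=3\int\phi'Q^2\big[(v/Q)_y\big]^2.
\]

\begin{lemma}[Virial identity]\label{virial}
For every Schwartz function $w$ and all $a,b\in\R$,
\[
2\big(\phi\,Tw,\ T[(Lw)_y+a\Lambda Q+bQ']\big)=-D(Tw).
\]
\end{lemma}

\begin{proof}
Let $v=Tw\in H^3$. Since $L\pt_y$ commutes with its resolvent, $T[(Lw)_y]=Lv_y$. By \eqref{kernel} we have $TQ'=0$ and $(\mu-L\pt_y)Q=\mu Q$, hence also $T\Lambda Q=-2Q/\mu$. This last term contributes nothing, because $\mu v=L(v_y+w)$ gives
\[
(\phi v,Q)=-(v,Q')=-\mu^{-1}(v_y+w,LQ')=0.
\]
What remains is the identity $2(\phi v,Lv_y)=-D(v)$ of \cite{Martel,MM08}, which we verify. Integrating by parts,
\begin{align*}
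2(\phi v,Lv_y)&=-3\int\phi'v_y^2+\int(\phi''-\phi+\phi V)'\,v^2,\\
-D(v)&=-3\int\phi'v_y^2+\int(3\phi\phi'-\phi^3)'\,v^2.
\end{align*}
As $\phi'=2(1-\phi^2)$ and $V=15(1-\phi^2)$, both expressions in parentheses on the right equal $6\phi-7\phi^3$.
\end{proof}

\begin{lemma}[Coercivity]\label{coercive}
For each $\eta>0$ there is $C_\eta$ such that, for all $w\in H^1$,
\[
\int Qw^2\le\eta\|w\|_{H^1}^2+C_\eta\big[D(Tw)+(w,\Lambda Q)^2+(w,Q')^2\big].
\]
\end{lemma}

\begin{proof}
Otherwise there are $w_j$ with $\int Qw_j^2=1$ and $\|w_j\|_{H^1}^2\le1/\eta$ for which the bracket tends to zero. Along a subsequence $w_j\rightharpoonup w$ in $H^1$, and $\int Qw^2=1$ by Rellich's theorem and the decay of $Q$. The bracket is a continuous nonnegative quadratic form on $H^1$. It is thus weakly lower semicontinuous, and vanishes at $w$.

Since $\phi'>0$, the equality $D(Tw)=0$ forces $Tw=cQ$ for a constant $c$. Then $Lw=c(\mu-L\pt_y)Q=c\mu Q$. By \eqref{kernel}, $w+\frac{c\mu}2\Lambda Q$ lies in $\ker L=\R Q'$. So $w$ is a linear combination of $\Lambda Q$ and $Q'$ which is orthogonal to both. Hence $w=0$, a contradiction.
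\end{proof}

We apply these lemmas to the localized remainder. Set
\[
w=\zeta\ep,\qquad G=\int\phi\,(Tw)^2.
\]
Then $\|w\|_2\le\min(\delta,N)$, $\|w\|_{H^1}\ls N$, and $|G|\ls\delta^2$.

\begin{proposition}\label{dual}
There is an absolute constant $C$ such that
\begin{equation}\label{Gest}
G_s\le-D(Tw)+C(A^{-1}+A\delta)N^2.
\end{equation}
\end{proposition}

\begin{proof}
Multiplying \eqref{epseq} by $\zeta$ gives $w_s=(Lw)_y+a\Lambda Q+bQ'+E$, where $E=E_1+E_2+E_3+E_4$ and
\begin{align*}
E_1&=\zeta(L\ep)_y-(Lw)_y=3(\zeta'\ep_y)_y+(\zeta'''-\zeta'+V\zeta')\ep,\\
E_2&=(\zeta-1)(a\Lambda Q+bQ'),\\
E_3&=\zeta(a\Lambda\ep+b\ep_y)=\big((ay+b)\zeta\ep\big)_y-\big(\tfrac a2\zeta+(ay+b)\zeta'\big)\ep,\\
E_4&=-\zeta R_y=-(\zeta R)_y+\zeta'R.
\end{align*}
By \eqref{weights}, $\|E_1\|_{H^{-1}}\ls A^{-1}N$. By \eqref{weights} and \eqref{ab}, $\|E_2\|_2\ls A^{-2}(N+N^2)$. Since $|\zeta'|\ls\zeta$, \eqref{scal} gives $\|E_3\|_{H^{-1}}\ls AN^2$. Likewise \eqref{Rest} shows that $\zeta R$ and $\zeta'R$ are $O(N^2)$ in $H^{-1}$, so $\|E_4\|_{H^{-2}}\ls N^2$. In total,
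\[
\|E\|_{H^{-2}}\ls A^{-1}N+AN^2.
\]
Now Lemma \ref{virial} gives $G_s=-D(Tw)+2(\phi\,Tw,TE)$, and by \eqref{T},
\[
|(\phi\,Tw,TE)|\ls\|Tw\|_{H^1}\|TE\|_{H^{-1}}\ls\|w\|_2\|E\|_{H^{-2}}\ls\min(\delta,N)\,(A^{-1}N+AN^2).
\]
The right side is at most $(A^{-1}+A\delta)N^2$.
\end{proof}

We can now add the two functionals.

\begin{proof}[{\bf Proof of Theorem \ref{decay}}]
{\bf Step 1.} (Schwartz solutions) Write $\ep=w+(1-\zeta)\ep$. By \eqref{weights} and \eqref{orth},
\[
\int Q(1-\zeta)^2\ep^2\ls A^{-4}N^2,\qquad|(w,f)|=|(\ep,(1-\zeta)f)|\ls A^{-2}N\quad\text{for }f\in\{\Lambda Q,Q'\}.
\]
Lemma \ref{coercive} therefore gives, with $C_1$ absolute,
\[
n^2\le C_1\eta N^2+2C_\eta D(Tw)+C_1(1+C_\eta)A^{-4}N^2.
\]
Fix $\eta=1/(8C_0C_1)$ and $K=2C_0C_\eta$; both are absolute constants. Insert the last inequality into \eqref{Fest} and add $K$ times \eqref{Gest}. The terms $D(Tw)$ cancel, leaving
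\[
(F+KG)_s\le-\tfrac38N^2+C_2(A^{-1}+A\delta)N^2
\]
with $C_2$ absolute. Choose first $A$ large, and then $\delta_0<\delta_1/2$ small, so that all the preceding estimates hold and $C_2(A^{-1}+A\delta)\le\frac18$ whenever $\delta\le2\delta_0$. Then
\[
(F+KG)_s\le-\tfrac14N^2.
\]
Since $A$ is now fixed, $|F+KG|\ls\delta^2$. Integrating in $s$, we obtain
\[
\int n^2\,ds\ls\int N^2\,ds\ls\delta^2.
\]
This is \eqref{decayest} for Schwartz solutions on compact intervals, for every $\delta\le2\delta_0$.

{\bf Step 2.} ($L^2$ solutions) Let $u$ be $\delta$-close to $Q$ on $J$, with $0<\delta\le\delta_0$. By monotone convergence we may assume that $J$ is compact. Theorem \ref{lwp} provides Schwartz solutions $u_j\to u$ in $C(J;L^2)$. As $d$ is $1$-Lipschitz, $u_j$ is $2\delta$-close to $Q$ on $J$ for large $j$, so Step 1 applies to it. By Lemma \ref{nearest}, for each $t\in J$ the parameters $(\lambda_j(t),z_j(t))$ of $u_j(t)$ converge to $(\lambda(t),z(t))$, and hence $\ep_j(t)\to\ep(t)$ in $L^2$. Fatou's lemma gives \eqref{decayest} for $u$.
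\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The argument also bounds the exit time. By \eqref{decayest} and \eqref{deficit}, if $M(u)<M(Q)$ and $u$ is $\delta$-close to $Q$ on $J$, with $\delta\le\delta_0$, then
\[
\int_J\frac{dt}{\lambda(t)^3}\ls\frac{\delta^2}{(M(Q)-M(u))^2}.
\]
\end{remark}

\end{document}
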